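\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Automorphisms of a general Kummer quartic surface]
{On the defining relations of the automorphism group of a general Kummer quartic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

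\begin{abstract}
Let $X$ be the Kummer surface of the Jacobian of a complex curve of genus two,
and suppose that $X$ has Picard number $17$.
Generators of $\Aut(X)$ are known from the work of Klein, Hutchinson, Keum, Kondo and Ohashi.
We determine the relations among them.
We deduce that $\Aut(X)$ has a presentation with $27$ generators and $237$ relations,
and that neither number can be lowered.
We also prove that every non-trivial automorphism of $X$ of finite order is an involution.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.
Let $X$ be the minimal resolution of a Kummer quartic surface.
We assume that $X$ is general, in the sense that its Picard number is $17$.
The group $\Aut(X)$ is the group of birational automorphisms of the quartic.
It contains the following elements:
\begin{itemize}
\item $16$ translations and $16$ switches, which form a group $E\cong(\Z/2\Z)^5$;
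\item $16$ projections from the nodes, and $16$ correlations, which are their conjugates by a switch;
\item $60$ Hutchinson--G\"opel involutions, one for each G\"opel tetrad of nodes;
\item $192$ Hutchinson--Weber involutions, one for each Weber hexad of nodes.
\end{itemize}

The problem of describing $\Aut(X)$ goes back to Klein~\cite{Kl} and Hutchinson~\cite{Hu};
see~\cite{Do} for its history.
Keum~\cite{Ke} found automorphisms outside the group generated by the first three families.
Using Borcherds' method~\cite{Bo1}, Kondo~\cite{Ko} proved that
these three families and Keum's automorphisms generate $\Aut(X)$.
Ohashi~\cite{Oh} showed that the fourth family can take the place of Keum's automorphisms.

Less has been known about the relations.
Borcherds~\cite[Section~5]{Bo2} expressed the quotient by the reflections in $(-4)$-vectors
in terms of a finite category,
and made a tentative suggestion, based on partial calculations, about the whole group.
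Dolgachev and Shimada~\cite{DS} found by computer the defining relations
for a general quartic with $15$ nodes.
To our knowledge, no set of defining relations has been established for the Kummer quartic itself.
We give one here.

A \emph{duad} is a subset of $\{1,\dots,6\}$ with two elements,
and a \emph{syntheme} is a partition of $\{1,\dots,6\}$ into three duads.
For symmetric $6\times 6$ matrices $a,b$ with zero diagonal, put
\[
a\cdot b:=\sum_{i<j}a_{ij}b_{ij},\qquad
\haf(a):=\sum_{\sigma}\ \prod_{\{i,j\}\in\sigma}a_{ij},
\]
where $\sigma$ runs over the $15$ synthemes.
Among such matrices with entries in $\{0,\pm1\}$, we consider the sets
\[
\GG:=\{\gamma \mid \gamma^2=I,\ \haf(\gamma)=1\},\qquad
\WW:=\{c \mid c^2=5I,\ \haf(c)=5\}.
\]
Both are stable under conjugation by elements of $\GG$.
We also put $\UU:=\{\pm1\}^6/\pm1$.
We shall see that $\UU$, $\GG$ and $\WW$ index the last three families above.
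We write $p_u$ for the projections and correlations,
$g_\gamma$ for the Hutchinson--G\"opel involutions,
and $w_c$ for the Hutchinson--Weber involutions.
The group $E$ is identified with the group of diagonal sign matrices modulo $\pm I$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the subgroup of $\Aut(X)$ generated by the $32+60+192$ involutions
$p_u$, $g_\gamma$, $w_c$.
Then $\Aut(X)=\Gamma\rtimes E$, where $e\in E$ acts on the indices by
$u\mapsto eu$, $\gamma\mapsto\det(e)\,e\gamma e$ and $c\mapsto\det(e)\,ece$.
The group $\Gamma$ is defined by the relations
\begin{align}
&p_u^2=g_\gamma^2=w_c^2=1, \tag{R0}\\
&p_u\,g_\gamma=g_\gamma\, p_u &&\text{if }\ \gamma u=\pm u, \tag{R1}\\
&g_\gamma\, g_\delta=g_\delta\, g_\gamma &&\text{if }\ \gamma\cdot\delta=1, \tag{R2}\\
&(g_\delta\, g_\gamma\, g_{\gamma\delta\gamma})^2=1 &&\text{if }\ \gamma\cdot\delta=0, \tag{R3}\\
&g_\gamma\, w_c\, g_\gamma=w_{\gamma c\gamma} &&\text{if }\ \gamma\cdot c=3, \tag{R4}\\
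&(w_c\, g_\gamma\, w_{\gamma c\gamma})^2=1 &&\text{if }\ \gamma\cdot c=1, \tag{R5}
\end{align}
where $u\in\UU$, $\gamma,\delta\in\GG$ and $c\in\WW$.
\end{theorem}

This presentation can be reduced to one of the smallest possible size.

\begin{theorem}\label{thm:min}
The abelianization of $\Aut(X)$ is $(\Z/2\Z)^{27}$.
The group $\Aut(X)$ has a presentation with $27$ generators and the $237$ relations
of Table~\ref{table:rels}.
Every presentation of $\Aut(X)$ with $n$ generators has $n\ge27$
and at least $n+210$ relations.
\end{theorem}

The $27$ generators are a basis of $E$, one projection,
$15$ Hutchinson--G\"opel involutions and $6$ Hutchinson--Weber involutions.
The relations also sharpen Keum's result.

\begin{corollary}\label{cor:normal}
The quotient of $\Aut(X)$ by the normal closure of $E$, the $p_u$ and the $g_\gamma$
is $(\Z/2\Z)^6$.
\end{corollary}

Garbagnati and Sarti~\cite[Proposition~3.5]{GS} obtained restrictions on
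the finite symplectic groups that can act on a general Kummer surface.
For our surface $X$, the splitting in Theorem~\ref{thm:main} determines
the isomorphism types of all finite subgroups, symplectic or not.

\begin{theorem}\label{thm:finite}
Every non-trivial element of finite order in $\Aut(X)$ is an involution.
A finite group acts faithfully on $X$ if and only if it is isomorphic to $(\Z/2\Z)^k$ with $k\le5$.
\end{theorem}

\begin{remark}
We read the relations from the faces of codimension $2$ of Kondo's chamber.
This is Poincar\'e's method~\cite{VS}.
It was applied to tessellations arising from Borcherds' method
by Shimada~\cite{Sh} and by Dolgachev and Shimada~\cite{DS},
and relations of the shapes (R2) and (R3) occur in~\cite[Theorem~1.1]{Sh}
for an Enriques surface.
The description of the walls by the matrices in $\GG$ and $\WW$
allows us to work without a computer.
\end{remark}

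Section~\ref{sec:pre} contains the combinatorics of $\GG$ and $\WW$.
In Section~\ref{sec:kummer} we state the results of Keum, Kondo and Ohashi that we use,
and describe the walls and the generators in terms of matrices.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:faces},
and the other results in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Synthemes and totals}
A \emph{total} is a set of five synthemes that together contain all $15$ duads.
The following facts are classical; see~\cite[Chapter~6]{CL}.
There are six totals, and the symmetric group $\mathfrak S_6$ permutes them transitively.
Each syntheme lies in two totals, and two totals have exactly one syntheme in common.
We therefore regard the synthemes as the \emph{edges} of the complete graph on the six totals.
Two distinct synthemes have no common duad if and only if they are adjacent edges.
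A syntheme, viewed as a product of three transpositions,
interchanges its two endpoints and fixes the other four totals.

\subsection{The sets $\GG$ and $\WW$}
Let $\BB$ be the group of signed permutation matrices of size $6$ modulo $\pm I$,
so that $\BB=E\rtimes\mathfrak S_6$.
For $x\in\BB$ or $x\in\UU$, let $\chi(x)$ be the product of the non-zero entries of $x$.
We let $\BB$ act on symmetric matrices with zero diagonal by
\[
x*a:=\chi(x)\,xax^{-1}.
\]
Since $\haf(xax^{-1})=\chi(x)\haf(a)$, this action preserves $\haf$, and hence $\GG$ and $\WW$.
The subgroup $E$ preserves the product of the entries over each syntheme.

An element $\gamma\in\GG$ is a signed permutation matrix
supported on a syntheme $\sigma(\gamma)$, and its three signs have product $1$.
Thus $|\GG|=15\cdot4$.
We have $\chi(\gamma)=1$, so $\gamma*a=\gamma a\gamma$.
An element $e=\operatorname{diag}(e_1,\dots,e_6)$ of $E$ fixes $\gamma$ if and only if
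\begin{equation}\label{eq:stab}
e_ie_j=\chi(e)\quad\text{for all }\{i,j\}\in\sigma(\gamma).
\end{equation}
This stabilizer has order $8$.
Hence the $E$-orbits in $\GG$ are the fibers of $\gamma\mapsto\sigma(\gamma)$.

\begin{lemma}\label{lem:G}
Let $\gamma,\delta\in\GG$ be distinct.
Then $\gamma\cdot\delta\in\{0,\pm1\}$, and $\gamma\cdot\delta=0$
if and only if $\sigma(\gamma)$ and $\sigma(\delta)$ are adjacent edges.
If $\gamma\cdot\delta=1$, then $\gamma\delta=\delta\gamma$.
If $\gamma\cdot\delta=0$, then $\gamma\delta\gamma=\delta\gamma\delta$.
\end{lemma}

\begin{proof}
The value of $\gamma\cdot\delta$ is $-1$, $\pm1$ or $0$
according as the synthemes have three, one or no duads in common.
If the value is $1$, then $\gamma$ and $\delta$ agree on the common duad,
and the other duads form a $4$-cycle.
If the value is $0$, the duads form a $6$-cycle.
In both cases the product of the signs along the cycle is $\haf(\gamma)\haf(\delta)=1$.
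Hence $(\gamma\delta)^2=I$ in the first case and $(\gamma\delta)^3=I$ in the second.
\end{proof}

Let $c_0$ be Paley's conference matrix.
Its off-diagonal entries in the last row and column are $1$.
For distinct $i,j\le5$, its $(i,j)$-entry is $1$ if $i-j\equiv\pm1\pmod 5$, and $-1$ otherwise.
The product of its entries over a syntheme is $-1$ exactly for the five synthemes
$\{\{i,6\},\{i\pm1\},\{i\pm2\}\}$, which form a total.
Hence $c_0\in\WW$.

\begin{lemma}\label{lem:W}
{\rm(1)} The set $\WW$ is a single $\BB$-orbit with $192$ elements.
For $c\in\WW$, the synthemes over which the entries of $c$ have product $-1$ form a total $T(c)$.
The group $E$ acts freely on $\WW$, and its orbits are the fibers of $c\mapsto T(c)$.

{\rm(2)} On the four elements $\gamma\in\GG$ with a given syntheme $\sigma$,
the values of $\gamma\cdot c$ are $3,-1,-1,-1$ if $\sigma\notin T(c)$,
and $1,1,1,-3$ if $\sigma\in T(c)$.

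{\rm(3)} For distinct $c,c'\in\WW$, let $\Delta(c,c')$ be the graph on $\{1,\dots,6\}$
formed by the duads on which $c$ and $c'$ differ.
All its vertex degrees have the same parity,
and its number of edges is even and at least $4$.
\end{lemma}

\begin{proof}
(1) Consider the symmetric matrices $c$ with zero diagonal,
off-diagonal entries $\pm1$ and $c^2=5I$.
Conjugation by a unique element of $E$ makes the last row non-negative.
Orthogonality to this row then says that the positive entries on $\{1,\dots,5\}$ form a pentagon.
So there are $32\cdot12$ such matrices, all of the form $xc_0x^{-1}$,
and those with $\chi(x)=1$ make up $\WW$.
If $e*c=c$, then $e_ie_j=\chi(e)$ for all $i\ne j$, which forces $e=\pm I$.
Each fiber of $T$ is $E$-stable and has $192/6=32$ elements, so it is an orbit.

(2) The number of duads of $\sigma$ on which $\gamma$ and $c$ differ
is even in the first case and odd in the second.

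(3) The inner product of two rows of $c$ is a vanishing sum of four signs,
so the product of these signs is $1$.
Hence all rows of $c$ have the same product of non-zero entries.
The same holds for $c'$, which gives the assertion on degrees.
The product of the $15$ entries above the diagonal is $-1$ for both matrices,
so the number of edges is even.
A graph on six vertices with two edges has degrees of both parities.
\end{proof}

\section{General Kummer quartic surface}\label{sec:kummer}

\subsection{Kondo's chamber}
Let $S$ be the N\'eron--Severi lattice of $X$, with dual $S^\vee$.
Let $\mathcal P\subset S\otimes\R$ be the positive cone,
and $N\subset\mathcal P$ the set of nef classes in it.
The set $N$ is a chamber for the group generated by the reflections in the $(-2)$-vectors of $S$.
Isometries act on the left.

The $16$ curves over the nodes and the $16$ tropes are classically indexed by
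the subsets of $\{1,\dots,6\}$ modulo complements~\cite[Section~4]{Oh}.
We identify a subset with the sign vector that is negative exactly on it,
and denote the classes of these curves by $C_u$ for $u\in\UU$.
The nodes correspond to $\chi(u)=1$.
For $u\ne v$, the product $\ip{C_u,C_v}$ is $1$
if $u$ differs from $v$ or $-v$ in exactly one coordinate, and $0$ otherwise.
The class $H$ of a plane section satisfies $\ip{H,C_u}=1-\chi(u)$.

We use the following results of Keum~\cite{Ke}, Kondo~\cite{Ko} and Ohashi~\cite{Oh}.
For their formulation in terms of tessellations, see~\cite[Sections~3 and~4]{DS}.

\begin{theorem}\label{thm:kondo}
{\rm(1)} The $C_u$ generate $S$, and $|S^\vee/S|=64$.
The group $\Aut(X)$ acts faithfully on $S$.
Its image consists of the isometries that preserve $N$ and act as $\pm1$ on $S^\vee/S$.

{\rm(2)} Consider the following $316$ classes:
the $C_u$;
the classes $H-2C_u$ with $\chi(u)=1$ and their images under a switch;
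the classes $H-\sum C_u$, summed over a G\"opel tetrad;
and the classes $3H-2\sum C_u$, summed over a Weber hexad.
The set $D$ of points of $\mathcal P$ that pair non-negatively with all of them is contained in $N$,
and each class defines a wall of $D$.
The action $x(C_u)=C_{xu}$ of $\BB$ on $S$ preserves $D$.

{\rm(3)} The images of $D$ under $\Aut(X)$ form a locally finite, face-to-face tessellation of $N$.
The stabilizer of $D$ in $\Aut(X)$ is $E\subset\BB$.
\end{theorem}

We call these images of $D$ \emph{tiles}.
By (1) and (2), the group $\BB$ normalizes $\Aut(X)$.

\subsection{The walls in coordinates}
Consider the $17$-dimensional space of triples $(a,b,m)$,
where $a,b\in\Q$ and $m$ is a rational symmetric matrix with zero diagonal.
We equip it with the form
\[
\ip{(a,b,m),(a',b',m')}:=\tfrac1{16}\,(2aa'-bb'-2\,m\cdot m')
\]
and the action $x(a,b,m):=(a,\chi(x)b,x*m)$ of $\BB$.
For $u\in\UU$, let $[u]$ be the matrix with zero diagonal and off-diagonal entries $u_iu_j$.
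Put
\begin{equation}\label{eq:walls}
\begin{aligned}
C_u&=(1,\,-2\chi(u),\,-\chi(u)[u]), &\qquad G_\gamma&=(2,\,0,\,2\gamma),\\
P_u&=(3,\,-2\chi(u),\,\chi(u)[u]), & W_c&=(3,\,0,\,c).
\end{aligned}
\end{equation}
Suppose that $u$ and $v$ differ in $0,1,2,3$ coordinates.
Then $[u]\cdot[v]=15,5,-1,-3$ respectively, and so
\[
\ip{C_u,C_v}=-2,1,0,0,\qquad
\ip{C_u,P_v}=2,0,0,1,\qquad
\ip{P_u,P_v}=-1,2,1,1 .
\]
The first list shows that our notation is consistent,
and identifies the space of triples with $S\otimes\Q$, compatibly with $\BB$.
We have $H=(8,-8,0)$.

Hence $H-2C_u=2P_u$ for a node $u$.
For the G\"opel tetrad $\{\emptyset,12,34,56\}$ we find $H-\sum C_u=2G_\gamma$,
where $\gamma$ is the permutation matrix of $(12)(34)(56)$.
For the Weber hexad $\{\emptyset,12,23,34,45,51\}$ we find $3H-2\sum C_u=4W_{c_0}$.
Since $\BB$ preserves $D$ and is transitive on $\UU$, $\GG$ and $\WW$,
the $316$ vectors~\eqref{eq:walls} define the walls of $D$.
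We call them the \emph{wall vectors}.

The number $\chi(u)[u]\cdot\gamma$ is $3$ if $\gamma u=\pm u$, and $-1$ otherwise.
The number $\chi(u)[u]\cdot c$ is always $5$ or $-3$.
Indeed, we may take $c=c_0$ and represent $u$ by a subset of the pentagon $\{1,\dots,5\}$.
The value is $5$ for the empty set, the five sides and the complements of these six subsets,
and $-3$ for the others.
The remaining products are therefore
\begin{equation}\label{eq:products}
\begin{aligned}
\ip{C_u,G_\gamma}&=\tfrac14(1+\chi(u)[u]\cdot\gamma)\in\{0,1\},
 &\ip{P_u,G_\gamma}&=1-\ip{C_u,G_\gamma},\\
\ip{C_u,W_c}&=\tfrac18(3+\chi(u)[u]\cdot c)\in\{0,1\},
 &\ip{P_u,W_c}&=\tfrac32-\ip{C_u,W_c},\\
\ip{G_\gamma,G_\delta}&=\tfrac12(1-\gamma\cdot\delta),
 &\ip{G_\gamma,W_c}&=\tfrac14(3-\gamma\cdot c),\\
\ip{W_c,W_{c'}}&=\tfrac14(d-3),
\end{aligned}
\end{equation}
where $d$ is the number of duads on which $c$ and $c'$ differ.

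In particular, $C_u$, $P_u$, $G_\gamma$, $W_c$ have norms $-2$, $-1$, $-1$, $-3/4$.
By Lemmas~\ref{lem:G} and~\ref{lem:W}, distinct wall vectors have non-negative product.
Each wall vector lies in $S^\vee$,
and is primitive there because it has product $1$ with some $C_u$.
No rational multiple of $P_u$, $G_\gamma$ or $W_c$ has norm $-2$,
so their walls meet the interior of $N$.
We call a face of $D$ \emph{inner} if it meets the interior of $N$.

\begin{lemma}\label{lem:disc}
For every $c\in\WW$, the group $S^\vee/S$ is generated by $W_c$ and the $G_\gamma$.
Modulo $S$, the following hold.
\begin{enumerate}
\item $2G_\gamma\equiv2P_u\equiv0$, and $G_\gamma\equiv G_\delta$
if and only if $\sigma(\gamma)=\sigma(\delta)$.
\item $G_\gamma+G_\delta+G_{\gamma\delta\gamma}\equiv0$ if $\gamma\cdot\delta=0$.
\item $W_c\equiv\pm W_{c'}$ if and only if $T(c)=T(c')$.
\item $2W_c+P_u\equiv0$ and $2W_c+G_\gamma\not\equiv0$.
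\end{enumerate}
\end{lemma}

\begin{proof}
We reduce~\eqref{eq:products} modulo $\Z$.
The product $\ip{G_\gamma,G_\delta}$ is $1/2$ if the two edges are adjacent, and $0$ otherwise.
The product $\ip{G_\gamma,W_c}$ is $1/2$ if $T(c)$ is an endpoint of $\sigma(\gamma)$,
and $0$ otherwise.
Moreover $\ip{P_u,G_\gamma}$ is $0$ and $\ip{P_u,W_c}$ is $1/2$.

Choose four $G_\gamma$ whose edges form a path through the five totals other than $T(c)$.
The pairing on them is that of the Cartan matrix $A_4$ modulo $2$, which is non-degenerate.
They pair integrally with $W_c$, whose norm has order $4$ in $\Q/\Z$.
So these five vectors generate a subgroup of order at least $16\cdot4$,
which must be $S^\vee/S$.

A congruence can now be tested by pairing with the $G_\delta$ and the $W_c$.
This gives (1), (4) and the necessity in (3).
It also gives (2), because the three edges form a triangle.
The sufficiency in (3) follows from Lemma~\ref{lem:W}(1),
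since $E$ acts on $S^\vee/S$ by $\pm1$.
\end{proof}

\subsection{The generators}
For a vector $\rho$ of norm $-1$, let $r_\rho$ be the reflection $y\mapsto y+2\ip{y,\rho}\rho$.
Let $\pi_\gamma$ denote the isometry given by $\gamma\in\GG$, regarded as an element of $\BB$.
We put
\[
p_u:=r_{P_u},\qquad s_\gamma:=r_{G_\gamma},\qquad g_\gamma:=s_\gamma\pi_\gamma .
\]
Since $\pi_\gamma$ fixes $G_\gamma$, it commutes with $s_\gamma$, and $g_\gamma$ is an involution.

\begin{proposition}\label{prop:gens}
The isometries $p_u$ and $g_\gamma$ belong to $\Aut(X)$.
For each $c\in\WW$, there is a unique $w_c\in\Aut(X)$ that sends $W_c$ to $-W_c$
and maps $D$ to the tile adjacent to it across the wall of $W_c$.
This element is an involution.
\end{proposition}

\begin{proof}
The reflections $p_u$ and $s_\gamma$ preserve $S$ by Lemma~\ref{lem:disc}(1).
They fix interior points of $N$, so they preserve $N$.
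It remains to examine the action on $S^\vee/S$, for which we use Lemma~\ref{lem:disc}.
We have $p_uG_\delta\equiv G_\delta$ and $p_uW_c\equiv W_c+P_u\equiv-W_c$,
so $p_u$ acts as $-1$.
Next,
\[
g_\gamma G_\delta=G_{\gamma\delta\gamma}+2\ip{G_\delta,G_\gamma}G_\gamma\equiv G_\delta
\]
for all $\delta$.
If $c$ is chosen with $\gamma\cdot c=3$, then $T(\gamma c\gamma)=T(c)$,
and $g_\gamma W_c=W_{\gamma c\gamma}\equiv\pm W_c$.
Thus $g_\gamma$ acts as $\pm1$.

Let $D'=\varphi D$, with $\varphi\in\Aut(X)$,
be the tile adjacent to $D$ across the wall of $W_c$.
Then $\varphi^{-1}(-W_c)$ is a wall vector of norm $-3/4$, say $W_{c'}$.
We have $W_{c'}\equiv\pm W_c$, so $c'=e*c$ for a unique $e\in E$.
Therefore $w_c:=\varphi e$ is the only element with the required properties.
It preserves the common wall of $D$ and $D'$, so it interchanges these tiles.
Its square lies in $E$ and fixes $W_c$, and is therefore trivial.
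\end{proof}

For $v=P_u,G_\gamma,W_c$, we write $t_v=p_u,g_\gamma,w_c$ respectively.
Then $t_v(v)=-v$, and $t_vD$ is the tile adjacent to $D$ across the wall of $v$.
The definitions and the uniqueness of $w_c$ give
\begin{equation}\label{eq:equiv}
x\,t_v\,x^{-1}=t_{xv}\qquad\text{for all }x\in\BB .
\end{equation}

\begin{remark}
The known actions on $S$ (see~\cite{Ke}, \cite{Ko} and~\cite{Oh}) show that
$p_u$, $g_\gamma$ and $w_c$ are the involutions named in the Introduction.
Our proofs use only the descriptions above.
\end{remark}

\section{Faces of $D$ and defining relations}\label{sec:faces}

\subsection{Faces of codimension $2$}
We call a face of codimension $2$ a \emph{ridge}.

\begin{lemma}\label{lem:ridge}
The walls of two distinct wall vectors $v,v'$ meet in a ridge,
which we denote by $(v,v')$, if and only if $\ip{v,v'}^2<\ip{v,v}\ip{v',v'}$.
\end{lemma}

\begin{proof}
The inequality says that $v$ and $v'$ span a negative definite plane, so it is necessary.
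The vector $h=(8,0,0)\in\mathcal P$ has positive product with every wall vector.
If the inequality holds, then the orthogonal projection of $h$ to $\{v,v'\}^\perp$
is $h+\lambda v+\lambda'v'$ with $\lambda,\lambda'>0$, because $\ip{v,v'}\ge0$.
This point lies in $\mathcal P$ and has positive product with all other wall vectors.
\end{proof}

A ridge on the wall of some $C_u$ is not inner.
A ridge $(P_u,W_c)$ has $\ip{P_u,W_c}=1/2$, so $2W_c+P_u$ has norm $-2$.
This vector lies in $S$ by Lemma~\ref{lem:disc}(4), so such a ridge is not inner either.
By~\eqref{eq:products} and Lemma~\ref{lem:W}(3),
all other ridges are listed in Table~\ref{table:ridges}, where $\cos\alpha=1/\sqrt3$.

\begin{table}[ht]
\[
\begin{array}{cllcc}
\text{type}&\text{ridge}&\text{condition}&\text{product}&\text{angle}\\ \hline
1&(P_u,G_\gamma)&\gamma u=\pm u&0&\pi/2\\
2&(G_\delta,G_\gamma)&\gamma\cdot\delta=1&0&\pi/2\\
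3&(G_\delta,G_\gamma)&\gamma\cdot\delta=0&1/2&\pi/3\\
4&(W_c,G_\gamma)&\gamma\cdot c=3&0&\pi/2\\
5&(W_c,G_\gamma)&\gamma\cdot c=1&1/2&\alpha\\
6&(W_c,W_{c'})&d=4&1/4&\pi-2\alpha
\end{array}
\]
\caption{Ridges of $D$ that can be inner}\label{table:ridges}
\end{table}

The involution $t_v$ preserves the wall of $v$, and so permutes the ridges on it.
On their respective walls, $p_u$ acts trivially and $g_\gamma$ acts as $\pi_\gamma$.
The next proposition describes the action of $w_c$.

\begin{proposition}\label{prop:key}
Let $c\in\WW$ and $\gamma\in\GG$.
\begin{enumerate}
\item If $\gamma\cdot c=3$, then $w_cG_\gamma=G_\gamma$.
\item If $\gamma\cdot c=1$, then $w_cG_\gamma=W_c+W_{\gamma c\gamma}$.
Hence $w_c$ interchanges the ridges $(W_c,G_\gamma)$ and $(W_c,W_{\gamma c\gamma})$.
\item Every inner ridge $(W_c,W_{c'})$ occurs in {\rm(2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $W=W_c$.
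For a ridge $(W,v)$, put $k=\ip{v,W}$.
The projection of $v$ to $W^\perp$ is $\bar v=v+\frac43kW$, and the possibilities are as follows.
\[
\begin{array}{c|ccccc}
v&C_u&G_\gamma&C_u&P_u\text{ or }G_\gamma&W_{c'}\\ \hline
k&0&0&1&1/2&1/4\\
\ip{\bar v,\bar v}&-2&-1&-2/3&-2/3&-2/3
\end{array}
\]
Suppose that $w_c$ interchanges $(W,v)$ and $(W,v_1)$, and put $k_1=\ip{v_1,W}$.
Then $w_c\bar v_1$ is a positive rational multiple of $\bar v$.
No ratio of two of the numbers $2$, $1$, $2/3$ is a square,
so $w_c\bar v_1=\bar v$. In other words,
\begin{equation}\label{eq:key}
w_cv_1=v+\tfrac43(k+k_1)\,W .
\end{equation}
Since $W$ is primitive in $S^\vee$, the coefficient $\frac43(k+k_1)$ is an integer.

(1) Take $v=G_\gamma$, so that $k=0$.
Then $\bar v_1$ has norm $-1$, so $v_1=G_\delta$ with $\delta\cdot c=3$,
and $w_cG_\delta=G_\gamma$.
Hence $G_\delta\equiv G_\gamma$ modulo $S$, and $\sigma(\delta)=\sigma(\gamma)$.
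Lemma~\ref{lem:W}(2) gives $\delta=\gamma$.

(2) Take $v=G_\gamma$, so that $k=1/2$.
Integrality leaves $k_1=1$ or $k_1=1/4$.
In the first case $v_1\in S$, and~\eqref{eq:key} gives $G_\gamma+2W\in S$,
contrary to Lemma~\ref{lem:disc}(4).
Hence $v_1=W_{c'}$ for some $c'\ne c$, and
\[
w_cW_{c'}=G_\gamma+W,\qquad w_cG_\gamma=W+W_{c'} .
\]

It remains to identify $c'$.
Write $\sigma(\gamma)=\{A_1,A_2,A_3\}$,
where $A_3$ is the only one of these duads on which $\gamma$ and $c$ differ.
There are four other synthemes that contain $A_1$ or $A_2$.
They do not belong to $T(c)$, because $\sigma(\gamma)$ does.
So the restriction of $c$ to any one of them is an element $\delta\in\GG$,
with $\delta\cdot c=3$ and $\delta\cdot\gamma=1$.
By (1), we have
\[
\ip{W_{c'},G_\delta}=\ip{G_\gamma+W,G_\delta}=0,
\]
that is, $\delta\cdot c'=3$.
Thus $c'$ agrees with $c$ on these four synthemes.
The duads that they do not cover are $A_3$ and the four duads joining $A_1$ to $A_2$.
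By Lemma~\ref{lem:W}(3), the graph $\Delta(c,c')$ consists of exactly the latter four.

The matrix $\gamma c\gamma$ also satisfies $\delta\cdot(\gamma c\gamma)=3$ for the four $\delta$,
since they commute with $\gamma$.
It differs from $c$, since $\sigma(\gamma)$ moves $T(c)$.
The same argument therefore applies to it, and $c'=\gamma c\gamma$.

(3) If $k=1/4$, integrality forces $k_1=1/2$.
The ridge $(W,v_1)$ is inner, so $v_1$ is not of the form $P_u$.
Hence $v_1=G_\gamma$ with $\gamma\cdot c=1$.
\end{proof}

\subsection{The relations}

\begin{proposition}\label{prop:hold}
The relations {\rm(R0)--(R5)} hold in $\Aut(X)$.
\end{proposition}

\begin{proof}
We have already seen (R0).
In (R1), the element $g_\gamma$ fixes $P_u$.
In (R2), the four elements $s_\gamma,s_\delta,\pi_\gamma,\pi_\delta$ commute
by Lemma~\ref{lem:G}.
In (R4), we also have $\gamma\cdot(\gamma c\gamma)=3$,
so $w_{\gamma c\gamma}$ commutes with $s_\gamma$ by Proposition~\ref{prop:key}(1).
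Then~\eqref{eq:equiv} gives
$g_\gamma w_cg_\gamma=s_\gamma w_{\gamma c\gamma}s_\gamma=w_{\gamma c\gamma}$.

We treat (R3) and (R5) together.
Let $v$ be $G_\delta$ or $W_c$ respectively, and put $v'=\pi_\gamma v$ and $\rho=v+v'$.
Then $t_vG_\gamma=\rho$.
For (R5) this is Proposition~\ref{prop:key}(2).
For (R3) it follows from $g_\delta G_\gamma=G_{\delta\gamma\delta}+G_\delta$
and Lemma~\ref{lem:G}.
By~\eqref{eq:equiv},
\[
t_v\,g_\gamma\,t_{v'}=t_v\,s_\gamma\,t_v\,\pi_\gamma=r_\rho\,\pi_\gamma .
\]
Since $\pi_\gamma$ fixes $\rho$, the square of this element is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
To a word $t_{v_1}\cdots t_{v_m}$ we attach the sequence of successively adjacent tiles
\[
D,\quad t_{v_1}D,\quad t_{v_1}t_{v_2}D,\quad\dots,\quad t_{v_1}\cdots t_{v_m}D .
\]
Every path of adjacent tiles starting from $D$ arises from exactly one word.
Hence $\Gamma$ is transitive on the tiles, and $\Aut(X)=\Gamma E$.
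By~\eqref{eq:equiv}, the group $E$ normalizes $\Gamma$ and acts on the generators as stated.

We determine the words of the loops that go once around an inner ridge $(v_0,v_1)$.
Such a word is $t_{v_1}t_{v_2}\cdots$,
where $v_{i+1}$ is defined by the condition that
$t_{v_i}$ maps the ridge $(v_{i-1},v_i)$ to the ridge $(v_i,v_{i+1})$.
The word ends when the angles of these ridges add up to $2\pi$.
By Lemma~\ref{lem:G} and Proposition~\ref{prop:key},
the cyclic sequences $(v_i)$ for the types $1$ to $5$ are as follows.
\[
\begin{array}{cll}
\text{type}&\text{sequence}&\text{sum of the angles}\\ \hline
1&P_u,\ G_\gamma,\ P_u,\ G_\gamma&4\cdot\pi/2\\
2&G_\delta,\ G_\gamma,\ G_\delta,\ G_\gamma&4\cdot\pi/2\\
3&G_\delta,\ G_\gamma,\ G_{\gamma\delta\gamma},\ G_\delta,\ G_\gamma,\ G_{\gamma\delta\gamma}
 &6\cdot\pi/3\\
4&W_c,\ G_\gamma,\ W_{\gamma c\gamma},\ G_\gamma&4\cdot\pi/2\\
5&W_c,\ G_\gamma,\ W_{\gamma c\gamma},\ W_c,\ G_\gamma,\ W_{\gamma c\gamma}
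 &4\alpha+2(\pi-2\alpha)
\end{array}
\]
By Proposition~\ref{prop:key}(3), every inner ridge of type $6$ occurs in a cycle of type $5$.
Up to cyclic permutation and reversal, the words of these loops are therefore
the relators of (R1)--(R5).
Crossing a wall and returning at once gives a word $t_vt_v$, which is a relator of (R0).

Now let a word represent an element of $E$, so that its path is closed.
The interior of $N$ is convex, and hence simply connected.
By general position, the path can be reduced to the constant path
by inserting and deleting immediate returns and loops around inner ridges of tiles
(see~\cite[Chapter~2, Section~1]{VS}).
By Proposition~\ref{prop:hold}, each inserted or deleted subword
represents the identity of $\Aut(X)$.
Consequently the operation leaves the other letters of the word unchanged.
The given word is thus a consequence of (R0)--(R5).
This proves both that $\Gamma\cap E$ is trivial and that (R0)--(R5) define $\Gamma$.
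\qed

\section{Applications}\label{sec:app}

\subsection{A presentation with $27$ generators}
Choose a basis of $E$ and one generator from each $E$-orbit on the $t_v$.
By Section~\ref{sec:pre}, this gives one element $p$,
one element $g_\sigma$ for each syntheme $\sigma$,
and one element $w_T$ for each total $T$.
In all there are $5+1+15+6=27$ elements.
We eliminate the other $t_v$ by~\eqref{eq:equiv}.
The group $E$ acts freely on $\UU$ and $\WW$, and with stabilizers of order $8$ on $\GG$.
So what remains of~\eqref{eq:equiv} is three relations $[e,g_\sigma]=1$ for each $\sigma$,
with $e$ in a basis of the stabilizer.
Of the relations (R0)--(R5), it suffices to keep one from each $E$-orbit.

In (R1) we may take $u=(1,\dots,1)$.
Then $\gamma$ is a permutation matrix, and we get $15$ relations.

In (R2) and (R3) there are respectively $8$ and $16$ pairs $(\gamma,\delta)$ with given synthemes.
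By~\eqref{eq:stab}, their stabilizers in $E$ have orders $4$ and $2$,
so in each case they form one orbit.
Thus (R2) gives one relation for each of the $45$ pairs of non-adjacent edges.
For involutions $x,y,z$, the relation $(xyz)^2=1$ does not depend on the order of $x,y,z$.
Thus (R3) gives one relation for each of the $20$ triangles of edges.

In (R4) there are $10$ choices of $\gamma$ for each $c$, and we get $60$ relations.
Here $\gamma c\gamma=e*c$ for some $e\in E$,
so the relation can be written as $[eg_\gamma,w_c]=1$.

For (R5) we can do better than one relation for each orbit.

\begin{lemma}\label{lem:R5}
In the presence of {\rm(R0)}, {\rm(R2)}, {\rm(R4)} and the action of $E$,
all relations {\rm(R5)} with the same syntheme $\sigma(\gamma)$ are equivalent.
\end{lemma}

\begin{proof}
The pairs $(\gamma,c)$ and $(\gamma,\gamma c\gamma)$ give equivalent relations,
and $T(c)$ and $T(\gamma c\gamma)$ are the two endpoints of $\sigma(\gamma)$.
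Using $E$, we may therefore fix $c$.
Let the syntheme be $\{A_1,A_2,A_3\}$.
There remain three matrices $\gamma_1,\gamma_2,\gamma_3$,
where $\gamma_i$ differs from $c$ on $A_i$ and agrees with it on the other two duads.
By symmetry it suffices to compare $\gamma_1$ and $\gamma_2$.

Let $\delta\in\GG$ be the restriction of $c$ to another syntheme containing $A_3$.
Then $\delta\cdot\gamma_1=1$ and $\delta\cdot c=\delta\cdot(\gamma_1c\gamma_1)=3$.
Write $\delta c\delta=e*c$ with $e\in E$, and put $x=e\delta\in\BB$.
This element fixes $c$ and interchanges $A_1$ and $A_2$, so $x*\gamma_1=\gamma_2$.
By (R2) and (R4), conjugation by $eg_\delta$ acts as $x$ on the indices of
$w_c$, $g_{\gamma_1}$ and $w_{\gamma_1c\gamma_1}$.
It therefore carries the relation for $\gamma_1$ to the relation for $\gamma_2$.
\end{proof}

We have obtained the presentation in Table~\ref{table:rels}.
Its last column is explained below.

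\begin{table}[ht]
\[
\begin{array}{lcl}
\text{relations}&\text{number}&\text{images in }\bigwedge^2V\\ \hline
\text{squares of the generators}&27&0\\
{[e,e']}&10&e\wedge e'\\
{[e,g_\sigma]}&45&e\wedge g_\sigma\\
\text{(R1)}&15&p\wedge g_\sigma\\
\text{(R2)}&45&g_\sigma\wedge g_\tau\quad(\sigma,\tau\text{ non-adjacent})\\
\text{(R3)}&20&g_\sigma\wedge g_\tau+g_\tau\wedge g_\upsilon+g_\upsilon\wedge g_\sigma
 \quad(\text{a triangle})\\
\text{(R4)}&60&(e+g_\sigma)\wedge w_T\quad(\sigma\notin T)\\
\text{(R5)}&15&g_\sigma\wedge(w_T+w_{T'})+w_T\wedge w_{T'}\quad(\sigma\in T\cap T')\\ \hline
&237&
\end{array}
\]
\caption{A minimal presentation of $\Aut(X)$}\label{table:rels}
\end{table}

\subsection{Proofs of Theorem~\ref{thm:min} and Corollary~\ref{cor:normal}}
Let $F$ be the free group on the $27$ generators.
Put $\Phi=F^2[F,F]$ and $V=F/\Phi\cong\F_2^{27}$.
All our relators lie in $\Phi$, and they include the squares of the generators.
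Hence the abelianization of $\Aut(X)$ is $V$.

The vector space $\Phi/\Phi^2[\Phi,F]$ has a basis consisting of
the squares of the generators and the commutators of pairs of them.
Its quotient by the span of these $27$ squares is $\bigwedge^2V$.
Table~\ref{table:rels} lists the images of the other $210$ relators in this quotient.
They are linearly independent.
Indeed, each term $w_T\wedge w_{T'}$ occurs in only one image,
so no relator (R5) takes part in a linear dependence.
Among the remaining images, each term $g_\sigma\wedge w_T$ occurs at most once,
which rules out (R4).
The images of (R1), (R2) and (R3) involve pairwise disjoint sets of basis vectors,
none of which has a factor in $E$.
The images in the second and third rows are plainly independent.
Thus the $237$ relators are independent in $\Phi/\Phi^2[\Phi,F]$.

For any presentation $A=F'/R$ of $A=\Aut(X)$, there is an exact sequence
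\[
0\to H_2(A,\F_2)\to R/R^2[R,F']\to H_1(F',\F_2)\to H_1(A,\F_2)\to0 .
\]
For our presentation, the map on $H_1$ is an isomorphism,
and $R/R^2[R,F]$ has dimension $237$ by what we have just shown.
Hence $\dim H_2(A,\F_2)=237$.
For a presentation with $n$ generators and $m$ relations,
the same sequence gives $n\ge27$ and $m\ge237+n-27$.
This proves Theorem~\ref{thm:min}.

If we set $E$, the $p_u$ and the $g_\gamma$ equal to $1$,
then the generators that remain are the six $w_T$,
and the relations that remain are $w_T^2=(w_Tw_{T'})^2=1$.
This proves Corollary~\ref{cor:normal}.
\qed

\subsection{Proof of Theorem~\ref{thm:finite}}
Let $\varphi\in\Aut(X)$ have finite order,
and let $\varepsilon=\pm1$ be its action on $S^\vee/S$.
It fixes an ample class $y$, and after a conjugation we may assume that $y\in D$.
The space $y^\perp$ is negative definite and contains no $(-2)$-vector of $S$.

Let $v$ be a wall vector orthogonal to $y$.
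Its wall is inner, so $\ip{v,v}\ge-1$.
The vector $z=\varphi v-\varepsilon v$ lies in $S\cap y^\perp$.
Since $S$ is even, either $z=0$ or $\ip{z,z}\le-4$.
On the other hand, the triangle inequality gives $\ip{z,z}\ge4\ip{v,v}\ge-4$,
and equality forces $\varphi v=-\varepsilon v$.
In either case $\varphi v=\pm v$.

Thus $\varphi^2$ fixes $y$ and every wall vector orthogonal to $y$.
It follows that $\varphi^2D$ and $D$ coincide near $y$, and so $\varphi^2\in E$.
By Theorem~\ref{thm:main}, the quotient $\Aut(X)/\Gamma$ has exponent $2$,
so we also have $\varphi^2\in\Gamma$.
Hence $\varphi^2=1$.

A finite subgroup of $\Aut(X)$ is therefore an elementary abelian $2$-group.
Its symplectic subgroup has index at most $2$,
and has order at most $16$ by Nikulin's classification of finite abelian symplectic groups~\cite{Ni}.
Conversely, the subgroups of $E$ realize all $k\le5$.
\qed

\end{document}
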